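\documentclass[12pt]{amsart}
\usepackage[margin=1in,letterpaper,portrait]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\def\Fq{{\mathbb F}_q}
\def\Z{{\mathbb Z}}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\allowdisplaybreaks

\title{Counting Splitting Subspaces by Reordering Krylov Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a linear operator on an $md$-dimensional vector space $V$ over $\Fq$, and let $\sigma(m,d;T)$ count the $m$-dimensional subspaces $W$ with $V=W\oplus TW\oplus\cdots\oplus T^{d-1}W$. Aggarwal and Ram proved that this number is a polynomial in $q$ determined by $m$, $d$ and the similarity class type of $T$. We give a short proof whose only prerequisite is the structure theorem for finite $\Fq[x]$-modules. It consists of changing the order in which the vectors $T^sv_h$ are tested for linear independence, each change being accounted for by a single substitution $v_j\mapsto v_j+\xi T^kv_i$. The same argument gives their formula for cyclic nilpotent operators and the extensions of both results to flags.
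\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $q$ be a prime power and let $T$ be a linear operator on a vector space $V$ of finite dimension $n\geq 1$ over $\Fq$. We regard $V$ as a module over $R=\Fq[x]$, with $x$ acting as $T$. The following subspaces are the subject of this paper.

\begin{Def}
Suppose $n=md$ with $m,d$ positive integers. An $m$-dimensional subspace $W\subseteq V$ is \emph{$T$-splitting} if
$$V=W\oplus TW\oplus\cdots\oplus T^{d-1}W.$$
We write $\sigma(m,d;T)$ for the number of such subspaces.
\end{Def}

Niederreiter \cite{N} asked for this number when $T$ is multiplication by a primitive element of $\mathbb F_{q^{md}}$. Chen and Tseng \cite{CT} showed that it equals
\begin{equation}\label{eq:CT}
\frac{q^{md}-1}{q^m-1}\,q^{m(m-1)(d-1)}
\end{equation}
whenever the characteristic polynomial of $T$ is irreducible. It was noticed later (see \cite{Ram}) that this case and the cyclic nilpotent case both follow from earlier work of Bender, Coley, Robbins and Rumsey \cite{BCRR}.

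For an arbitrary operator, write
\begin{equation}\label{eq:structure}
V\cong\bigoplus_i\bigoplus_j R/(p_i^{\lambda_{ij}}),
\end{equation}
with distinct monic irreducible polynomials $p_i$ of degrees $d_i$ and nonempty partitions $\lambda_i=(\lambda_{i1},\lambda_{i2},\ldots)$. The multiset of pairs $(d_i,\lambda_i)$ is the \emph{similarity class type}, or simply the \emph{type}, of $T$ and of the module $V$. Its \emph{size} is $\sum_i d_i|\lambda_i|=n$. Our aim is a simple proof of the following theorem of Aggarwal and Ram \cite[Cor.~3.7, Cor.~5.3]{AR}.

\begin{Thm}\label{th:main}
Given $m$, $d$ and a type $\tau$ of size $md$, there is a polynomial $S\in\Z[t]$ such that $\sigma(m,d;T)=S(q)$ for every prime power $q$ and every operator $T$ of type $\tau$ over $\Fq$.
\end{Thm}

The proof in \cite{AR} places $\sigma(m,d;T)$ in a larger family of flag counts, which a multiple-sum recursion of Chen and Tseng reduces to counts of flags of invariant subspaces. These are then handled by theorems of Brickman and Fillmore \cite{BF} and Fripertinger \cite{F}. Explicit formulas have since been found by Prasad and Ram \cite{PR} for $d=2$, and by Ram \cite{Ram} in general. The proof of the general formula starts from the same recursion and identifies the resulting coefficients by means of symmetric functions.

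We use neither that recursion nor the theory of invariant subspace lattices. Given $v_1,\ldots,v_m\in V$, run through the vectors $T^sv_h$ and keep those which are independent of their predecessors. Splitting subspaces are detected by the order
$$v_1,\ldots,v_m,\ Tv_1,\ldots,Tv_m,\ \ldots,$$
whereas counting is easy in the order
$$v_1,Tv_1,T^2v_1,\ldots,\ v_2,Tv_2,T^2v_2,\ldots,$$
since there one can factor out one cyclic submodule at a time. We pass from the second order to the first in finitely many steps. At each step the pattern of kept vectors either stays the same, or changes in a prescribed way with probability exactly $1-1/q$, whatever the operator may be (Lemma~\ref{lem:exchange}).

Several ingredients come from elsewhere. The two orders above define the controllability and Hermite indices of linear systems theory \cite{K}. The intermediate orders are those attached to shifted Popov forms of polynomial matrices; see Beckermann, Labahn and Villard \cite{BLV} and Jeannerod, Neiger, Schost and Villard \cite[Sec.~7]{JNSV}. Changing an order gradually along a segment is the idea of the Gr\"obner walk of Collart, Kalkbrener and Mall \cite{CKM}. The division of $q$ cases into one and $q-1$ is analogous to the folding of galleries in affine buildings \cite{GL,PRS}. The contribution here is Lemma~\ref{lem:exchange} for a fixed operator, and its use in counting splitting subspaces.

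Sections~\ref{sec:tuples} and~\ref{sec:type} contain the whole proof of Theorem~\ref{th:main}. In Section~\ref{sec:cyclic} we recover the value $q^{m^2(d-1)}$ for cyclic nilpotent operators, and with it \eqref{eq:CT}. In Section~\ref{sec:flags} we obtain the more general statements on flags proved in \cite{AR}.

\section{Counting Tuples of Vectors}\label{sec:tuples}

In this section $m$ is any positive integer. Let $L$ be the finite set of $m$-tuples of nonnegative integers with sum at most $n$.

\begin{Def}
A \emph{shift} is a sequence $\delta$ of real numbers $\delta_1<\cdots<\delta_m$, no two of which differ by an integer. The \emph{$\delta$-list} of $v=(v_1,\ldots,v_m)\in V^m$ consists of the terms $T^sv_h$ ($1\leq h\leq m$, $s\geq0$), arranged in increasing order of their \emph{times} $\delta_h+s$. Terms are distinguished by their labels $(h,s)$, even when they are equal as vectors. A term is \emph{old} if it lies in the span of the earlier terms, and \emph{new} otherwise.
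\end{Def}

Applying $T$ adds $1$ to every time, so if $T^sv_h$ is old then so is $T^{s+1}v_h$. The new terms are linearly independent. Hence there is a unique $\ell\in L$ such that
$$T^sv_h\text{ is new}\iff s<\ell_h.$$
We call $\ell$ the \emph{$\delta$-index} of $v$, and write $N_\delta(\ell;T)$ for the number of $v\in V^m$ with $\delta$-index $\ell$. We also put $\gamma_m(q)=\prod_{i=0}^{m-1}(q^m-q^i)$ and
$$H(\ell;T)=\bigl|\{v\in V^m:\dim(Rv_1+\cdots+Rv_h)=\ell_1+\cdots+\ell_h\text{ for }1\leq h\leq m\}\bigr|.$$

\begin{Prop}\label{pr:ends}
Let $\delta$ be a shift.
\begin{enumerate}[(a)]
\item If $n=md$ and $\delta_m-\delta_1<1$, then $N_\delta((d,\ldots,d);T)=\gamma_m(q)\,\sigma(m,d;T)$.
\item If $\delta_{h+1}-\delta_h>n$ for all $h<m$, then $N_\delta(\ell;T)=H(\ell;T)$ for all $\ell\in L$.
\end{enumerate}
\end{Prop}

\begin{proof}
(a) The list is $v_1,\ldots,v_m,Tv_1,\ldots,Tv_m,\ldots$. The index is $(d,\ldots,d)$ exactly when the first $md$ terms form a basis of $V$, that is, when $v$ is an ordered basis of a splitting subspace.

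(b) The terms $T^sv_h$ with $s\geq n$ are old and may be deleted. What remains is
$$v_1,\ldots,T^{n-1}v_1,\ v_2,\ldots,T^{n-1}v_2,\ \ldots,$$
and the first $hn$ of these terms span $Rv_1+\cdots+Rv_h$.
\end{proof}

\begin{Def}
Let $i<j$ and let $k$ be a positive integer. A shift $\delta'$ is obtained from a shift $\delta$ by the \emph{exchange} $(i,j,k)$ if
$$y_s=T^{s+k}v_i\quad\text{immediately precedes}\quad z_s=T^sv_j$$
in the $\delta$-list for every $s\geq0$, and interchanging the two members of each of these pairs gives the $\delta'$-list.
\end{Def}

\begin{Lem}\label{lem:exchange}
Let $\delta'$ be obtained from $\delta$ by the exchange $(i,j,k)$, and consider the tuples with $\delta$-index $\ell$.
\begin{enumerate}[(a)]
\item If $\ell_i-k\leq\ell_j$, all of them have $\delta'$-index $\ell$.
\item If $\ell_i-k>\ell_j$, exactly one in $q$ of them has $\delta'$-index $\ell$. The others have the $\delta'$-index $\ell^*$ obtained from $\ell$ by replacing $(\ell_i,\ell_j)$ with $(\ell_j+k,\ell_i-k)$.
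\end{enumerate}
\end{Lem}

\begin{proof}
Put $a=\ell_i-k$ and $b=\ell_j$, and let $K_s$ be the span of the terms before the pair $\{y_s,z_s\}$; it is the same in both lists. An unpaired term has the same predecessors in both lists, so it keeps its status as new or old. So do $y_s$ and $z_s$ if $y_s\in K_s$, or if they are independent modulo $K_s$. Thus a change can occur only when $y_s$ is new and $z_s$ is old in the $\delta$-list, that is, when $b\leq s<a$. This proves (a).

Let $a>b$. There is a unique $c\in\Fq$ with $z_b-cy_b\in K_b$. Since $TK_s\subseteq K_{s+1}$, we have
$$z_s-cy_s\in K_s\qquad(b\leq s<a).$$
If $c=0$, no status changes. If $c\neq0$, then $z_s$ becomes new and $y_s$ becomes old for $b\leq s<a$, so the $\delta'$-index is $\ell^*$.

Now let $\xi\in\Fq$ act on tuples by
$$v_j\longmapsto v_j+\xi\,T^kv_i.$$
This replaces each $z_s$ by $z_s+\xi y_s$ and fixes all other terms. It therefore preserves the span of every initial segment of the $\delta$-list, and hence the $\delta$-index. It replaces $c$ by $c+\xi$. So the tuples with $\delta$-index $\ell$ fall into orbits of size $q$, each containing exactly one tuple with $c=0$.
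\end{proof}

\begin{Lem}\label{lem:path}
The order defined by any shift $\delta$ can be reached by finitely many exchanges from a shift whose consecutive differences exceed $n$.
\end{Lem}

\begin{proof}
The order depends only on the integer parts of the differences $\delta_j-\delta_i$. After a small perturbation we may therefore assume that $\delta_1,\ldots,\delta_m$ are linearly independent over $\mathbb Q$. Follow $\theta\delta$ as the real number $\theta$ decreases from a large value to $1$. The order changes only at the finitely many $\theta$ for which some $\theta(\delta_j-\delta_i)$ with $i<j$ equals an integer $k$, necessarily positive. By linear independence, this happens for one pair $(i,j)$ at a time. At that moment $T^sv_j$ moves ahead of $T^{s+k}v_i$ for every $s\geq 0$, and no other two terms change their relative order. In particular no term lies between these two, and the change is the exchange $(i,j,k)$.
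\end{proof}

\begin{Thm}\label{th:transfer}
Fix $n$, $m$ and a shift $\delta$. There are polynomials $P_{\ell\alpha}\in\Z[t]$ ($\ell,\alpha\in L$), independent of $q$ and $T$, such that
$$N_\delta(\ell;T)=\sum_{\alpha\in L}P_{\ell\alpha}(1/q)\,H(\alpha;T).$$
\end{Thm}

\begin{proof}
Follow the exchanges of Lemma~\ref{lem:path}. The initial vector of counts is $(H(\alpha;T))_{\alpha\in L}$, by Proposition~\ref{pr:ends}(b). By Lemma~\ref{lem:exchange}, each exchange multiplies the vector of counts by a matrix with entries $0$, $1$, $1/q$ and $1-1/q$, in positions that do not depend on $q$ or $T$.
\end{proof}

For instance, when $m=d=2$ the only exchanges with any effect are $(1,2,3)$, $(1,2,2)$ and $(1,2,1)$, in this order. They give, for every operator $T$ on $\Fq^4$,
$$\gamma_2(q)\,\sigma(2,2;T)=H((2,2);T)+(1-q^{-1})\bigl(H((3,1);T)+H((4,0);T)\bigr).$$

\section{Similarity Class Type and Polynomiality}\label{sec:type}

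It remains to deal with $H(\alpha;T)$. The next lemma is a very special case of the existence of Hall polynomials \cite[Ch.~II]{M}, and we prove it directly. The zero module is assigned the empty type.

\begin{Lem}\label{lem:quotient}
For any types $\tau$ and $\tau'$ there is a polynomial $C_{\tau\tau'}\in\Z[t]$ such that, for every $q$ and every module $V$ of type $\tau$, exactly $C_{\tau\tau'}(q)$ vectors $w\in V$ give a quotient $V/Rw$ of type $\tau'$.
\end{Lem}

\begin{proof}
In the decomposition \eqref{eq:structure}, the $(i,j)$ coordinate of $w$ is a unit times $p_i^{\beta_{ij}}$ for a unique $\beta_{ij}$ with $0\leq\beta_{ij}\leq\lambda_{ij}$. The number of $w$ with a given array $\beta$ is
$$\prod_{\beta_{ij}<\lambda_{ij}}(q^{d_i}-1)\,q^{d_i(\lambda_{ij}-\beta_{ij}-1)}.$$
So it is enough to show that the partition $\nu$ attached to $p_i$ in $M=V/Rw$ depends only on the integers $\lambda_{ij}$ and $\beta_{ij}$. For $r\geq0$, the module $M/p_i^rM$ is the quotient of $V/p_i^rV\cong\bigoplus_jR/(p_i^{\min(\lambda_{ij},r)})$ by the cyclic submodule generated by the image of $w$. Comparing lengths gives
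$$\sum_j\min(\nu_j,r)=\sum_j\min(\lambda_{ij},r)-\max_j\,\max\bigl(\min(\lambda_{ij},r)-\beta_{ij},\,0\bigr).$$
The left side is the sum of the first $r$ parts of the conjugate of $\nu$, so these equations determine~$\nu$.
\end{proof}

\begin{Prop}\label{pr:H}
For every $\alpha$ and $\tau$ there is a polynomial $H_{\alpha,\tau}\in\Z[t]$ such that $H(\alpha;T)=H_{\alpha,\tau}(q)$ for every $q$ and every $T$ of type $\tau$ over $\Fq$.
\end{Prop}

\begin{proof}
Use induction on $m$, the count for $m=0$ being $1$. First choose $v_1$ with $\dim Rv_1=\alpha_1$, then the images of $v_2,\ldots,v_m$ in $V/Rv_1$, and then their lifts to $V$. This gives
$$H(\alpha;T)=q^{\alpha_1(m-1)}\sum_{\tau'}C_{\tau\tau'}(q)\,H_{(\alpha_2,\ldots,\alpha_m),\tau'}(q),$$
where $\tau'$ runs over the finitely many types of size $n-\alpha_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{pr:ends}(a), Theorem~\ref{th:transfer} and Proposition~\ref{pr:H}, every operator $T$ of type $\tau$ over $\Fq$ satisfies
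$$\sigma(m,d;T)=\frac1{\gamma_m(q)}\sum_{\alpha\in L}P_{(d,\ldots,d),\alpha}(1/q)\,H_{\alpha,\tau}(q)=\frac{A(q)}{B(q)},$$
where $A,B\in\Z[t]$ depend only on $m,d,\tau$, and $B$ is monic. Write $A=SB+A_0$ with $S,A_0\in\Z[t]$ and $\deg A_0<\deg B$. The type $\tau$ occurs over every sufficiently large finite field, so $A_0(q)/B(q)$ is an integer for all large prime powers $q$. As it tends to $0$, we conclude that $A_0=0$.
\end{proof}

\section{The Cyclic Nilpotent Case}\label{sec:cyclic}

In this section $T$ has type $\{(1,(n))\}$, that is, $T$ is a cyclic nilpotent operator plus a scalar. The submodules of $V$ then form a chain $0=V_0\subset V_1\subset\cdots\subset V_n=V$ with $\dim V_s=s$. We shall see that every $N_\delta(\ell;T)$ is a product.

A shift $\delta$ and an index $\ell\in L$ prescribe the order of the terms and which of them are new. Call the $m$ terms $T^{\ell_h}v_h$ the \emph{stops}, and put
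$$e_h=\text{the number of new terms before }T^{\ell_h}v_h,\qquad f_h=h-(\text{the number of stops before }v_h).$$

\begin{Thm}\label{th:nilpotent}
If $T$ has type $\{(1,(n))\}$, then for every shift $\delta$ and every $\ell\in L$,
$$N_\delta(\ell;T)=q^{e_1+\cdots+e_m}\prod_{h:\,\ell_h>0}(1-q^{-f_h}).$$
\end{Thm}

\begin{proof}
Denote the right side by $w_\delta(\ell)$. If the consecutive differences of $\delta$ exceed $n$, then $e_h=\ell_1+\cdots+\ell_h$ and $f_h=1$. A tuple is counted by $H(\ell;T)$ exactly when each $v_h$ lies in $V_{e_h}$, and outside $V_{e_h-1}$ if $\ell_h>0$. So the formula holds for such $\delta$.

By Lemma~\ref{lem:path}, it remains to check that $w$ obeys the rule of Lemma~\ref{lem:exchange} under an exchange $(i,j,k)$ from $\delta$ to $\delta'$. Put $a=\ell_i-k$ and $b=\ell_j$. If $a<0$ or $a=b$, no stop is paired with a new term, so $w_{\delta'}(\ell)=w_\delta(\ell)$, as required. The other indices come in couples $\ell,\ell^*$ with $a>b$, for which we need
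\begin{equation}\label{eq:rule}
w_{\delta'}(\ell)=q^{-1}w_\delta(\ell),\qquad w_{\delta'}(\ell^*)=w_\delta(\ell^*)+(1-q^{-1})\,w_\delta(\ell).
\end{equation}

The four combinations of shift and index in \eqref{eq:rule} agree on the unpaired terms. In each of them the pair $\{y_s,z_s\}$ has two new terms for $s<b$, one for $b\leq s<a$ and none for $s\geq a$. In each of them the pairs numbered $a$ and $b$ contain one stop apiece, and the other pairs contain none. Thus $\sum_he_h$ depends only on the order within pair $b$. It is larger by one when the new term comes first, which happens for $(\delta,\ell)$ and $(\delta',\ell^*)$.

For $h\neq j$ the term $v_h$ is unpaired, so its contribution to the product is the same in all four cases. This also holds for $v_j=z_0$ if $b>0$, because pair $0$ then contains no stop. If $b=0$, the factor for $j$ is present only for $\ell^*$, and there the exchange moves $v_j$ ahead of the stop $y_0$, raising $f_j$ from some value $f$ to $f+1$. Up to a common factor, the four values are therefore
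$$
\begin{array}{c|cccc}
 & w_\delta(\ell) & w_{\delta'}(\ell) & w_\delta(\ell^*) & w_{\delta'}(\ell^*)\\ \hline
b>0 & q & 1 & 1 & q\\
b=0 & q & 1 & 1-q^{-f} & q(1-q^{-f-1})
\end{array}
$$
and both rows satisfy \eqref{eq:rule}.
\end{proof}

\begin{Cor}[{\cite{BCRR}, \cite[Cor.~4.8]{AR}}]\label{cor:nilpotent}
If $T$ has type $\{(1,(md))\}$, then $\sigma(m,d;T)=q^{m^2(d-1)}$.
\end{Cor}

\begin{proof}
In the situation of Proposition~\ref{pr:ends}(a) we have $e_h=md$ and $f_h=h$. Hence
\[\gamma_m(q)\,\sigma(m,d;T)=q^{m^2d}\prod_{h=1}^m(1-q^{-h})=\gamma_m(q)\,q^{m^2(d-1)}.\qedhere\]
\end{proof}

\begin{Rem}
Formula \eqref{eq:CT} also follows. The substitution in Lemma~\ref{lem:exchange} never alters $v_1$, so Theorem~\ref{th:transfer} remains valid for tuples with $v_1$ prescribed. If $Rv_1=V$, all such tuples start with index $(n,0,\ldots,0)$. Hence the number $E$ of ways to extend a generator $v_1$ of $V$ to an ordered basis of a splitting subspace depends only on $q,m,d$, and not on the cyclic operator $T$ or on $v_1$. When $T$ is cyclic nilpotent, the generators are the vectors outside the hyperplane $TV$, which contains no splitting subspace. Counting the ordered bases that begin with a generator gives
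$$(q^n-q^{n-1})E=\frac{q^m-q^{m-1}}{q^m-1}\,\gamma_m(q)\,q^{m^2(d-1)}.$$
When the characteristic polynomial is irreducible, every nonzero vector is a generator. In that case $\sigma(m,d;T)=(q^n-1)E/\gamma_m(q)$, which is \eqref{eq:CT}.
\end{Rem}

\section{Extension to Flags of Subspaces}\label{sec:flags}

Let $T$ again be arbitrary. Fix integers $0=u_0\leq u_1\leq\cdots\leq u_{r+1}=n$ and $\rho_1,\ldots,\rho_r$, and put $n_k=u_k-u_{k-1}$ and $\rho_0=\rho_{r+1}=0$.

\begin{Def}
Let $F(u,\rho;T)$ be the number of flags $0=U_0\subseteq U_1\subseteq\cdots\subseteq U_{r+1}=V$ such that, for $1\leq k\leq r$,
$$\dim U_k=u_k,\qquad TU_k\subseteq U_{k+1},\qquad\dim(U_k+TU_k)=u_k+\rho_k.$$
\end{Def}

The last condition says that $\dim(U_k\cap T^{-1}U_k)=u_k-\rho_k$. In the notation of \cite{AR,CT}, therefore,
$$F(u,\rho;T)=\bigl|[(u_r,u_r-\rho_r),\ldots,(u_1,u_1-\rho_1)]_T\bigr|.$$
Since $\rho_k$ is the rank of the map $U_k/U_{k-1}\to U_{k+1}/U_k$ induced by $T$, the count is zero unless $0\leq\rho_k\leq\min(n_k,n_{k+1})$ for $1\le k\le r$. We assume these inequalities from now on.

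\begin{Thm}[{\cite[Thm.~5.2, Thm.~4.6]{AR}}]
For each type $\tau$ of size $n$ there is a polynomial in $\Z[t]$ whose value at $q$ is $F(u,\rho;T)$ for every $q$ and every $T$ of type $\tau$ over $\Fq$. For $\tau=\{(1,(n))\}$,
$$F(u,\rho;T)=\prod_{k=1}^r q^{\rho_k^2}\gauss{n_k}{\rho_k}\gauss{n_{k+1}}{\rho_k}.$$
\end{Thm}

\begin{proof}
Put $b_k=n_k-\rho_{k-1}$ and $m=b_1+\cdots+b_{r+1}$. Divide $\{1,\ldots,m\}$ into consecutive blocks $I_1,\ldots,I_{r+1}$ with $|I_k|=b_k$, and let $\delta_h=k+h/(m+1)$ for $h\in I_k$. Call the terms of the $\delta$-list with times between $k$ and $k+1$ its $k$th \emph{round}. The first part of this round consists of the images under $T$ of the terms of round $k-1$, and the second part of the $v_h$ with $h\in I_k$. So the span $U_k$ of the first $k$ rounds satisfies
$$U_k=U_{k-1}+TU_{k-1}+\operatorname{span}\{v_h:h\in I_k\}.$$
These spans form a flag counted by $F(u,\rho;T)$ if and only if, for $1\leq k\leq r+1$, the first part of round $k$ has exactly $\rho_{k-1}$ new terms and the second part is entirely new. This is a condition on the index of $v$ alone; call the $\ell\in L$ which satisfy it \emph{admissible}. A given flag arises from $v$ exactly when each $(v_h)_{h\in I_k}$ lifts an ordered basis of $U_k/(U_{k-1}+TU_{k-1})$. Therefore
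\begin{equation}\label{eq:flags}
F(u,\rho;T)\prod_{k=1}^{r+1}\prod_{s=1}^{b_k}(q^{u_k}-q^{u_k-s})=\sum_{\ell\text{ admissible}}N_\delta(\ell;T).
\end{equation}
The double product is a monic polynomial in $q$. The first assertion now follows from Theorem~\ref{th:transfer} and Proposition~\ref{pr:H} by the division used in the proof of Theorem~\ref{th:main}.

For $\tau=\{(1,(n))\}$ we evaluate \eqref{eq:flags} by Theorem~\ref{th:nilpotent}. To specify an admissible index is to choose, for $k=1,\ldots,r+1$ in turn, which $\rho_k$ of the $n_k$ new terms of round $k$ have new images under $T$. The stops are the images of the unchosen terms. For the stop coming from an unchosen term of round $k$, the number $e_h$ is $u_k$ plus the number of chosen terms preceding that term in its round. The $q$-binomial coefficient counts binary words by inversions, so the choice at round $k$ contributes $q^{u_k(n_k-\rho_k)}\gauss{n_k}{\rho_k}$ to the sum. For $h\in I_k$, the number $f_h$ counts the new terms of round $k$ up to and including $v_h$. It thus takes the values $\rho_{k-1}+1,\ldots,\rho_{k-1}+b_k$, whatever the choices. Hence
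\begin{align*}
F(u,\rho;T)&=\prod_{k=1}^{r+1}q^{u_k(n_k-\rho_k-b_k)}\gauss{n_k}{\rho_k}\prod_{s=1}^{b_k}\frac{1-q^{-\rho_{k-1}-s}}{1-q^{-s}}\\
&=\prod_{k=1}^{r+1}q^{u_k(\rho_{k-1}-\rho_k)-\rho_{k-1}b_k}\gauss{n_k}{\rho_k}\gauss{n_k}{\rho_{k-1}}.
\end{align*}
The exponents of $q$ add up to $\sum_{k=1}^r\rho_k(n_{k+1}-b_{k+1})=\sum_{k=1}^r\rho_k^2$, which gives the stated formula.
\end{proof}

\end{document}
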